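\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cory}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\oct}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\bS}{\overline{\Sigma}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Id}{\mathrm{Id}}

\title{Integration of Elliptic Integrable Systems\\ by Abelian Functions}
\author{Claude}
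\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\null\hfill\textbf{Abstract.}\hfill\null\\
We determine which solutions of an elliptic integrable system on a compact Riemann surface can be integrated by abelian functions: they are exactly those whose holonomy is commutative. This holds for systems of any order, for any linear Lie group and in any genus. In particular every doubly periodic solution is a rational function of a linear flow on a commutative algebraic group. For the second elliptic system, this covers the vertically harmonic admissible twistor lifts of tori over symmetric spaces of compact, non-compact or Euclidean type. We also prove that the Killing fields of any solution on a compact surface are generated by polynomial ones. The $\rho$-harmonic tori of $\R^4$ serve as an introductory example.

\section*{Introduction}

H\'elein and Romon showed in \cite{HR1} that the Hamiltonian stationary Lagrangian surfaces of $\C^2$ obey a zero curvature equation, and they found all the tori: these are finite sums of exponentials. The same equation appears in the other Hermitian symmetric surfaces \cite{HR2} and for the $\rho$-harmonic surfaces of the octonions \cite{Kh1}. It is the second member of Terng's sequence of elliptic integrable systems \cite{Te}, whose first member describes harmonic and primitive maps. Khemar \cite{Kh2} found its geometric meaning in every 4-symmetric space: it says that an admissible twistor lift is vertically harmonic (see also \cite{BK,Kh3}).

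These systems are called integrable because they have a spectral parameter. It is natural to ask whether their compact solutions can really be integrated, that is, expressed by algebraic functions, theta functions and their degenerations.

This is known in several cases. Harmonic maps into $U(n)$ with trivial holonomy, such as harmonic spheres, are algebraic \cite{Uh,OV}. For tori, the first results were those of Pinkall and Sterling \cite{PS} and of Hitchin \cite{Hi}. Burstall, Ferus, Pedit and Pinkall \cite{BFPP} then treated harmonic tori in compact symmetric spaces, assuming that the leading coefficient of the connection is semisimple. This was extended to all tori in spheres and complex projective spaces \cite{Bu}, and McIntosh \cite{Mc} showed that the non-isotropic tori of $\C\PP^n$ factor through generalized Jacobians. For the second system, H\'elein and Romon \cite{HR3} proved that the Hamiltonian stationary tori of $\C\PP^2$ are of finite type. Bohle's theorem on constrained Willmore tori \cite{Bo} covers the tori with holomorphic mean curvature in four-dimensional space forms. Each of these results uses a particular target or a hypothesis on the leading coefficient.

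Here we answer the question for all the elliptic systems at once. A solution on a compact Riemann surface $\Sigma$ defines a family of flat connections depending on $\lm\in\C^*$. We prove that its extended frame can be expressed by abelian functions if and only if the holonomy of this family is commutative (theorem~\ref{main}). The group need not be compact or reductive, and the leading coefficient may be nilpotent and may vanish. On a torus the condition is automatic, so every solution has the form
$$
J(z)=\Phi\bigl(\exp(zX+\bar zY)\bigr),
$$
where $\exp$ is the exponential map of a commutative algebraic group and $\Phi$ is a rational map (corollary~\ref{tori}). In particular $J$ extends meromorphically to $(z,\bar z)\in\C^2$. In higher genus and for compact groups we obtain an alternative: either the solution is given by abelian functions on a finite cover, or its generic holonomy contains a free group. We do not study the converse period problem, which is to decide which algebraic data give closed surfaces.

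The proof borrows three ideas. Finite dimensionality of the kernel of an elliptic operator was used by Uhlenbeck \cite{Uh} to bound powers of $\lm$. Holomorphic families of Fredholm operators were used to study spectral curves in \cite{Hi,BPP}. The recovery of a frame from its essential singularities is Krichever's method \cite{Kr}, which we use in the form of \cite{Mc}. Instead of diagonalizing the connection, we show that the whole commutant of the holonomy depends rationally on $\lm$. Its centre is a spectral curve, which may be singular and non-reduced. The part of the solution which this curve does not see is then a holomorphic section of a Grassmann bundle over $\Sigma$.

Section~\ref{example} describes the example of $\R^4$. Section~\ref{statement} gives the definitions and the main theorem. Section~\ref{holonomy} studies the structure of the holonomy, and Section~\ref{linear} constructs the algebraic group and ends the proof. Section~\ref{applications} contains the applications. An analytic lemma and the results which we quote from algebraic geometry are in the appendix.

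\section{$\rho$-harmonic tori in $\h$}\label{example}

Let $X\colon\Sigma\to\h=\R^4$ be a conformal immersion. Its left Gauss map $\rho_X\colon\Sigma\to S^2$ is defined by $\partial_yX=\rho_X\,\partial_xX$, and $X$ is called $\rho$-harmonic if $\rho_X$ is harmonic. By \cite{Kh1,Kh2} this is a second elliptic system for the group $Spin(3)\ltimes\h$, which is neither compact nor reductive. Let $\Sigma=\C/\Gamma$. Three classes of solutions show what a general theorem has to include.

\subsection{Hamiltonian stationary tori}
Here $X$ is Lagrangian in $\C^2$ and its Lagrangian angle is harmonic, hence of the form $\langle b,z\rangle+\mathrm{const}$. The formula for the mean curvature becomes $\Delta X=i\,dX(b)$. A Fourier mode $e^{i\langle k,z\rangle}$ can occur in $X$ only if $|k|^2=\langle b,k\rangle$, and this circle contains finitely many points of the dual lattice \cite{HR1}. Thus $X$ is a Laurent polynomial on $(\C^*)^2$, evaluated along a linear flow.

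\subsection{Tori of constant mean curvature}
A surface of $\mathrm{Im}\,\h$ is $\rho$-harmonic if and only if its mean curvature is constant. The tori are of finite type, and they come from linear flows on Jacobians of hyperelliptic curves \cite{PS}.

\subsection{Twistor projections of elliptic curves}
If $X$ is the twistor projection of an elliptic curve of $\C\PP^3$, then $\rho_X$ is weakly conformal, hence harmonic. The leading coefficient of the connection is nilpotent and vanishes at the branch points of $\rho_X$. So $X$ is not of finite type in the usual sense, where this coefficient stays in one conjugacy class. However $X$ is a rational function of $\wp,\wp'$ and their conjugates, that is, a rational function on the group $\Sigma\times\bS$.

\medskip
In all three cases the solution is obtained from a linear flow on a commutative algebraic group. This is the property which we will prove in general.

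\section{Elliptic integrable systems and abelian functions}\label{statement}

Throughout, $\Sigma$ is a compact connected Riemann surface of genus $g$, and $\bS$ is the same surface with the opposite complex structure. Both are regarded as projective curves. We fix $p\in\Sigma$ and a point $\tilde p$ over it in the universal cover $\tS$. The image in $\Sigma$ of $\tx\in\tS$ is written $x$, the integral of a closed form from $\tilde p$ to $\tx$ is written $\int^{\tx}$, and $\pi=\pi_1(\Sigma,p)$.

\subsection{The $m$-th elliptic system}

Let $G\subset GL_N(\C)$ be a real Lie subgroup, $\tau$ an automorphism of $G$ of finite order $k$, and $G_0$ an open subgroup of $G^\tau$. Put $\eps=e^{2i\pi/k}$ and let $\tilde\g_j\subset\g^\C$ be the $\eps^j$-eigenspace of $\tau$. We regard elements of $\g^\C$ as matrices through the natural homomorphism $\g^\C\to M_N(\C)$.

\begin{defn}
A solution on $\Sigma$ of the $m$-th elliptic system is a smooth map $J\colon\Sigma\to G/G_0$ together with, for each local lift $U$ of $J$ to $G$, a family of 1-forms
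$$
\alpha_\lm=\sum_{j=0}^m(\lm^{-j}u_j+\lm^j\bar u_j),
$$
where $u_j$ is a smooth $(1,0)$-form with values in $\tilde\g_{-j}$, such that
$$
\alpha_{\lm=1}=U^{-1}dU,\qquad d\alpha_\lm+\frac12[\alpha_\lm\wedge\alpha_\lm]=0\quad\forall\lm\in\C^*.
$$
When $U$ is replaced by $Uh$, we require that $\alpha_\lm$ be replaced by $h^{-1}\alpha_\lm h+h^{-1}dh$.
\end{defn}

For $k=4$ and $m=2$, an admissible twistor lift with values in $G/G_0$ is a solution if and only if it is vertically harmonic \cite[Theorem 4]{Kh2}. We will only use the following structure.

\begin{defn}
An elliptic family on $\Sigma$ is a Laurent polynomial $\beta(\lm)=\sum_{j=-m}^m\lm^jb_j$ of smooth 1-forms with values in $M_N(\C)$ such that:
\begin{description}
\item[$\bullet$] $b_j$ is of type $(1,0)$ for $j<0$ and of type $(0,1)$ for $j>0$;
\item[$\bullet$] $\beta(1)=0$, and $d\beta+\beta\wedge\beta=0$ for all $\lm\in\C^*$.
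\end{description}
Its extended frame $\Psi\colon\tS\times\C^*\to GL_N(\C)$ and its holonomy $H$ are defined by
$$
\Psi^{-1}d\Psi=\beta,\qquad \Psi(\tilde p,\lm)=\Id,\qquad \Psi(\gamma\tx,\lm)=H_\gamma(\lm)\Psi(\tx,\lm)\quad(\gamma\in\pi).
$$
We say that the holonomy is commutative if, for every $\lm\in\C^*$, the matrices $H_\gamma(\lm)$ commute with each other.
\end{defn}

Both $\Psi$ and $H$ are holomorphic in $\lm$. The point of the definition is that $\beta^{0,1}$ has no pole at $\lm=0$. The substitution
\begin{equation}\label{sym}
(\Sigma,\lm)\longmapsto(\bS,\lm^{-1})
\end{equation}
transforms elliptic families into elliptic families, so each statement at $\lm=0$ has a counterpart at $\lm=\infty$.

\begin{lemma}\label{family}
If $J$ is a solution of the $m$-th elliptic system, then $\beta(\lm)=U(\alpha_\lm-U^{-1}dU)U^{-1}$ is an elliptic family on $\Sigma$. For each integer $l$ there is a constant $c_l\in G$ such that
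\begin{equation}\label{cartan}
\tau^l(U)\,U^{-1}=c_l\,\Psi(\cdot,\eps^l).
\end{equation}
\end{lemma}
\textbf{Proof.} Neither $\beta$ nor $\tau^l(U)U^{-1}$ depends on the lift $U$. The form $\beta$ is a gauge transform of $\alpha_\lm$, so it is flat, and its coefficients have the required types. Since $\tau^l(U^{-1}dU)=\alpha_{\eps^l}$, the Maurer--Cartan form of $\tau^l(U)U^{-1}$ is $\beta(\eps^l)$.\hfill$\blacksquare$

\medskip
The Cartan map $\iota\colon G/G_0\to G$, $uG_0\mapsto\tau(u)u^{-1}$, is an immersion, and it is injective if $G_0=G^\tau$. By (\ref{cartan}), $\iota\circ J$ is equal to $\Psi(\cdot,\eps)$ up to a constant factor.

\subsection{The main theorem}

\begin{defn}\label{abelian}
A map $f\colon\tS\to M_N(\C)$ is of abelian type if
$$
f(\tx)=\Phi\Bigl(x,\,x,\,\exp\int^{\tx}\vartheta\Bigr)\qquad\forall\tx\in\tS,
$$
where $A$ is a connected commutative complex algebraic group, $\vartheta$ is a harmonic 1-form on $\Sigma$ with values in $\mathrm{Lie}\,A$, and $\Phi$ is a regular map on a locally closed algebraic subset of $\Sigma\times\bS\times A$ which contains all these points.
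\end{defn}

The rational functions on such groups $A$ are the classical abelian functions and their degenerations. So $f$ is built rationally from meromorphic functions on $\Sigma$, their conjugates, and abelian functions of integrals of the first kind and of their conjugates.

\begin{thm}\label{main}
For an elliptic family on a compact Riemann surface, the following statements are equivalent:
\begin{description}
\item[(i)] the holonomy is commutative;
\item[(ii)] $\Psi(\cdot,\mu)$ is of abelian type for every $\mu\in\C^*$;
\item[(iii)] $\Psi(\cdot,\mu)$ is of abelian type for all $\mu$ in a set which has an accumulation point in $\C^*$.
\end{description}
\end{thm}
\textbf{Proof.} Clearly (ii) implies (iii). If $\Psi(\cdot,\mu)$ is of abelian type and $\gamma$ is a commutator in $\pi$, then $\oint_\gamma\vartheta=0$, so that
$$
H_\gamma(\mu)=\Psi(\gamma\tilde p,\mu)=\Psi(\tilde p,\mu)=\Id.
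$$
As $H_\gamma$ is holomorphic on $\C^*$, (iii) implies (i). The essential implication, from (i) to (ii), is proved in Sections~\ref{holonomy} and~\ref{linear}.\hfill$\blacksquare$

\begin{cory}\label{tori}
Let $J\colon\C/\Gamma\to G/G_0$ be a solution of the $m$-th elliptic system. Then there are a connected commutative complex algebraic group $A$, two vectors $X,Y\in\mathrm{Lie}\,A$ and a rational map $\Phi$ from $A$ to $M_N(\C)$, regular at each point $\exp(zX+\bar zY)$, such that
$$
\iota(J(z))=\Phi\bigl(\exp(zX+\bar zY)\bigr)\qquad\forall z\in\C.
$$
The same holds for $\Psi(\cdot,\mu)$, for every $\mu\in\C^*$ and every elliptic family on $\C/\Gamma$.
\end{cory}
\textbf{Proof.} The group $\pi$ is commutative, so theorem~\ref{main} applies. Take $p=0$, and let $A'$ be the group given by definition~\ref{abelian}. Harmonic forms on a torus have constant coefficients. Hence the map $\C\to\Sigma\times\bS\times A'$ of that definition is a homomorphism $z\mapsto\exp(zX+\bar zY)$. The Zariski closure $A$ of its image is a connected algebraic subgroup. The domain of $\Phi$ meets $A$ in a dense locally closed subset, which is therefore open. We conclude by (\ref{cartan}).\hfill$\blacksquare$

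\section{Structure of the holonomy}\label{holonomy}

We write $O=\C\{\lm\}$ for the ring of convergent power series and $K$ for its field of fractions. The letter $\Delta$ denotes a disc centred at $0$, which we shrink when needed, and $\Delta^*=\Delta\smallsetminus\{0\}$. A smooth map $f(x,\lm)$, holomorphic in $\lm\in\Delta^*$, is called \emph{meromorphic at} $0$ if $\lm^nf$ extends smoothly to $\lm\in\Delta$ for some integer $n$. A \emph{lattice} is a finitely generated $O$-submodule of $K^N$ which spans $K^N$.

\subsection{Polynomial Killing fields}

A Killing field at $\lm$ is a smooth solution $\xi\colon\Sigma\to M_N(\C)$ of
\begin{equation}\label{killing}
d\xi+[\beta(\lm),\xi]=0.
\end{equation}
Let $B(\lm)$ be the algebra of matrices which commute with all the $H_\gamma(\lm)$. The map $\xi\mapsto\xi(p)$ identifies the Killing fields at $\lm$ with $B(\lm)$, its inverse being $c\mapsto\Psi^{-1}c\Psi$. The next theorem makes no assumption on the holonomy.

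\begin{thm}\label{poly}
Every elliptic family on $\Sigma$ has solutions $\xi_1,\dots,\xi_l$ of (\ref{killing}) which are Laurent polynomials in $\lm$ and which form a basis of the Killing fields for all but finitely many $\lm$.
\end{thm}
\textbf{Proof.} Lemma~\ref{kernel} of the appendix applies to (\ref{killing}) at each point of $\C$, and at $\infty$ by (\ref{sym}). So each point of $\PP^1$ has a punctured neighbourhood on which $B(\lm)$ has a basis extending holomorphically to the centre. By compactness, $\dim B(\lm)$ is a constant $l$ outside a finite set. Taking Pl\"ucker coordinates, we see that $\lm\mapsto B(\lm)$ extends to a holomorphic map from $\PP^1$ to a Grassmannian.

This map is algebraic. Hence there are polynomial matrices $c_1(\lm),\dots,c_l(\lm)$ which form a basis of $B(\lm)$ for all but finitely many $\lm$. By continuity they belong to $B(\lm)$ for all $\lm\in\C^*$. The fields $\xi_i=\Psi^{-1}c_i\Psi$ are thus defined on $\Sigma\times\C^*$ and holomorphic in $\lm$. They are meromorphic at $0$ and at $\infty$ by lemma~\ref{kernel}(b), so they are Laurent polynomials.\hfill$\blacksquare$

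\medskip
\emph{From now until the end of Section~\ref{linear}, the holonomy is commutative.} Let $Z(\lm)$ be the commutant of $B(\lm)$ in $M_N(\C)$. It contains the $H_\gamma(\lm)$. Since these matrices also lie in $B(\lm)$, each element of $Z(\lm)$ commutes with them, that is, $Z(\lm)\subset B(\lm)$. Thus $Z(\lm)$ is the centre of $B(\lm)$, and it is commutative. Put
$$
\cA=\{a\in M_N(\C(\lm))\mid[a,c_i]=0,\ 1\le i\le l\},\qquad\cA_K=\cA\otimes_{\C(\lm)}K\subset M_N(K).
$$
A basis of $\cA$ over $\C(\lm)$ specializes to a basis of $Z(\lm)$ for all but finitely many $\lm$. Hence $\cA$ is a commutative algebra, and $\cA_K$ consists of the meromorphic germs with values in $Z(\lm)$ for small $\lm\neq0$. We choose $\Delta$ so that $\Delta^*$ contains none of the exceptional values.

\subsection{The logarithm of the holonomy}

\begin{lemma}\label{uv}
For each $\gamma\in\pi$ there are $u,v\in\cA_K$, with $u$ invertible, such that $H_\gamma=u\exp v$ for small $\lm\neq0$.
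\end{lemma}
\textbf{Proof.} For $(x,\lm)\in\Sigma\times\Delta^*$, consider the linear system
\begin{equation}\label{intertwine}
c_i(\lm)\,s=s\,\xi_i(x,\lm),\qquad1\le i\le l,
\end{equation}
in the unknown $s\in M_N(\C)$. Its space of solutions is $Z(\lm)\Psi(\tx,\lm)$. This space has constant dimension and contains invertible matrices. We first construct local solutions which are meromorphic at $0$.

Since $\beta^{0,1}$ is holomorphic in $\lm\in\C$, it defines an integrable $\bar\partial$-operator on the trivial bundle over $\Sigma\times\C$. So each point of $\Sigma$ has a connected neighbourhood $W$ with a smooth map $h\colon W\times\Delta\to GL_N(\C)$, holomorphic in $\lm$, such that $\bar\partial h=h\beta^{0,1}$. By (\ref{killing}), $h\xi_ih^{-1}$ is holomorphic in $x$. In the unknown $s'=sh^{-1}$, the system (\ref{intertwine}), multiplied by a power of $\lm$, has holomorphic coefficients on $W\times\Delta$.

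Cramer's rule gives holomorphic solutions on $W\times\Delta$ which span the space of solutions at a chosen point of $W\times\Delta^*$. Some constant linear combination $s'$ of them is invertible at that point. Write $\det s'=\lm^nf$, with $f$ holomorphic and $f(\cdot,0)\not\equiv0$, and put $s_W=s'h$. Near any compact subset of $W$ on which $f(\cdot,0)$ does not vanish, $s_W$ is invertible for small $\lm\ne0$, and $s_W$ and $s_W^{-1}$ are meromorphic at $0$.

Cover $\Sigma$ by finitely many open sets, each relatively compact in some such $W$. They contain only finitely many zeros of the corresponding functions $f(\cdot,0)$. The matrix $H_\gamma$ depends only on the homology class of $\gamma$. Represent this class by a loop avoiding these zeros, divide it into arcs each lying in one set of the cover, and lift it to $\tS$.

Along an arc, $a_W=\Psi s_W^{-1}$ takes values in the commutative algebra $Z(\lm)$, and
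$$
a_W^{-1}da_W=s_W\beta s_W^{-1}-(ds_W)s_W^{-1}
$$
is meromorphic at $0$. So between the two ends of the arc, $a_W$ is multiplied by the exponential of an element of $\cA_K$. At the common end of two consecutive arcs, $a_W^{-1}a_{W'}=s_Ws_{W'}^{-1}$ is an invertible element of $\cA_K$. After one turn $a_W$ has been multiplied by $H_\gamma$. The lemma follows.\hfill$\blacksquare$

\medskip
Fix a basis $\varphi_1,\dots,\varphi_g$ of the holomorphic 1-forms. We identify $H^1(\Sigma,\C)$ with the space of harmonic 1-forms.

\begin{lemma}\label{log}
There is a harmonic form
$$
\theta=\sum_{k=1}^g(\zeta_k\varphi_k+\eta_k\bar\varphi_k),\qquad\zeta_k,\eta_k\in\cA_K,
$$
such that $H_\gamma=\exp\oint_\gamma\theta$ for all $\gamma\in\pi$ and all $\lm\in\Delta^*$, and such that the eigenvalues of the $\eta_k$ remain bounded as $\lm\to0$.
\end{lemma}
\textbf{Proof.} Take a basis $\gamma_1,\dots,\gamma_{2g}$ of $H_1(\Sigma,\Z)$ and write $H_{\gamma_j}=u_j\exp v_j$ as in lemma~\ref{uv}. By Puiseux's theorem, after a substitution $\lm=t^e$ the commutative algebra $\cA_K$ is triangular in a basis depending meromorphically on $t$. Let $\chi_1,\dots,\chi_N$ be the diagonal entries. The $i$-th diagonal entry of $H_{\gamma_j}$ is
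$$
\chi_i(u_j)\exp\chi_i(v_j)=t^{\nu_{ij}}\exp w_{ij}(t),
$$
where $\nu_{ij}\in\Z$ is the order of $\chi_i(u_j)$ at $t=0$ and $w_{ij}$ is meromorphic. Let $\nu_i$ and $w_i(t)$ be the harmonic forms with periods $\nu_{ij}$ and $w_{ij}(t)$. We claim that
\begin{equation}\label{claim}
\nu_i=0\quad\text{and}\quad w_i^{0,1}\text{ is holomorphic at }t=0.
\end{equation}

To an antiholomorphic form $\eta$ associate the trivial line bundle with the operator $\bar\partial+\eta$. This identifies $\Pic^0(\Sigma)$ with the quotient of $H^{0,1}(\Sigma)$ by a discrete subgroup. The flat line bundle defined by the $i$-th diagonal character of $H(t^e)$ has the class
$$
y_i(t)=\bigl[\nu_i^{0,1}\log t+w_i^{0,1}(t)\bigr]\in\Pic^0(\Sigma),\qquad t\neq0.
$$
Let $E_t$ be the trivial bundle of rank $N$ with the operator $\bar\partial+\beta^{0,1}(t^e)$. These bundles form a holomorphic family, \emph{including at} $t=0$. By Grauert's semicontinuity theorem, the set
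$$
S=\{(t,y)\mid H^0(\Sigma,y^{-1}\otimes E_t)\neq0\}
$$
is analytic in the product of a disc and $\Pic^0(\Sigma)$.

For $t\ne0$ the fibre of $S$ is $\{y_1(t),\dots,y_N(t)\}$. Indeed $E_t$ is a successive extension of the $y_i(t)$, and a non-zero map between line bundles of degree zero is an isomorphism. Conversely, each diagonal character of a commutative triangular group has an eigenvector, so each $y_i(t)$ is a subbundle of $E_t$.

Hence the graph of $y_i$ is an irreducible component of $S\smallsetminus\{t=0\}$, and its closure is an irreducible analytic curve. This curve meets the compact set $\{0\}\times\Pic^0(\Sigma)$ in finitely many points. The set of limit values of $y_i$ at $0$ is therefore finite. It is also connected and non-empty, so $y_i$ extends continuously, hence holomorphically, to $t=0$. Its derivative
$$
\frac{\nu_i^{0,1}}{t}+\frac{d}{dt}w_i^{0,1}
$$
is then holomorphic. Taking the residue gives $\nu_i^{0,1}=0$, so $\nu_i=0$ because $\nu_i$ is real. It follows that $w_i^{0,1}$ is holomorphic. This proves (\ref{claim}).

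Since $\nu_{ij}=0$, the eigenvalues of $u_j$ have finite non-zero limits at $\lm=0$, and its characteristic polynomial has coefficients in $O$. Surround these limits by small disjoint circles, choose a branch of the logarithm near each of the closed discs, and put
$$
\log u_j=\frac1{2i\pi}\oint\log(w)\,(w-u_j)^{-1}dw.
$$
This matrix lies in $Z(\lm)$. It is meromorphic at $0$, since $\det(w-u_j)$ is holomorphic and does not vanish for $w$ on the circles and $\lm\in\Delta$. Let $\theta$ be the harmonic form with periods $\log u_j+v_j\in\cA_K$. Then $H_\gamma=\exp\oint_\gamma\theta$ for all $\gamma$. Finally $\chi_i(\theta)-w_i$ has periods in $2i\pi\Z$, so it does not depend on $t$, and by (\ref{claim}) the $\chi_i(\eta_k)$ are bounded.\hfill$\blacksquare$

\subsection{The singularity of the extended frame}

\begin{thm}\label{BA}
There is a lattice $\cM\subset K^N$ preserved by all the $\eta_k$. Moreover
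$$
\Psi(\tx,\lm)=\exp\Bigl(\int^{\tx}\theta\Bigr)P(x,\lm),\qquad\lm\in\Delta^*,
$$
where $P$ is defined on $\Sigma\times\Delta^*$, and $P$ and $P^{-1}$ are meromorphic at $0$.
\end{thm}
\textbf{Proof.} The $\eta_k$ commute, and their characteristic polynomials have coefficients in $O$. By the Cayley--Hamilton theorem, $O[\eta_1,\dots,\eta_g]$ is a finitely generated $O$-module. So $\cM=O[\eta_1,\dots,\eta_g]\,O^N$ is a lattice preserved by the $\eta_k$. Write $\cM=TO^N$ with $T\in GL_N(K)$, and put $\theta'=T^{-1}\theta T$. The $(0,1)$-part of $\theta'$ is holomorphic at $0$.

By lemma~\ref{log}, the map $P=\exp(-\int^{\tx}\theta)\Psi$ is invariant under $\pi$. It satisfies $dP=-\theta P+P\beta$ and $P(p,\lm)=\Id$. Hence $s=T^{-1}P$ and $s^*=P^{-1}T$ solve
$$
ds+\theta's-s\beta=0,\qquad ds^*+\beta s^*-s^*\theta'=0,
$$
and their values at $p$ are meromorphic at $0$. Lemma~\ref{kernel}(b) applies to both equations.\hfill$\blacksquare$

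\section{Linearization on a commutative algebraic group}\label{linear}

We give the index $0$ to the objects just constructed, and the index $\infty$ to those obtained from them by (\ref{sym}). The algebra $\cA$ is the same at both points. Fix $\mu\in\C^*$. We may suppose that $\mu\neq1$, and that the discs around $0$ and $\infty$ are disjoint and contain neither $1$ nor $\mu$. Put
$$
e_0(\tx)=\exp\int^{\tx}\theta_0^{1,0},\qquad e_\infty(\tx)=\exp\int^{\tx}\theta_\infty^{0,1},
$$
the types being those of $\Sigma$.

\subsection{The spectral curve}

Let $\cV$ be the algebraic vector bundle on $\PP^1$ which is the trivial bundle of rank $N$ over $\C^*$ and whose germs of holomorphic sections at $0$ and $\infty$ are $\cM_0$ and $\cM_\infty$. Let $\cO_C\subset\mathrm{End}\,\cV$ be the sheaf of endomorphisms which belong to $\cA$. It is a subbundle and a sheaf of commutative algebras. So it is the structure sheaf of a projective curve $C$ with a finite map to $\PP^1$, and $\cV$ is a coherent sheaf on $C$. We call $C$ the \emph{spectral curve}, and we identify sheaves on $C$ with their direct images on $\PP^1$.

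The $H_\gamma$ are holomorphic functions on the part of $C$ over $\C^*$. The matrices $e_0(\tx)$ and $e_\infty(\tx)$ are invertible holomorphic sections of $\cO_C$ over the two punctured discs. The $\eta_k$ belong to the ring $\cO_{C,0}$ of germs of holomorphic sections of $\cO_C$ at $0$.

By theorem~\ref{BA} we can choose $d\geq1$ such that
\begin{equation}\label{bound}
\lm^d\cM_0\subset P_0(x)\,O^N\subset\lm^{-d}\cM_0\qquad\forall x\in\Sigma,
\end{equation}
and such that the analogous inclusions hold at $\infty$. Let
$$
D=2d\,[0]+2d\,[\infty]+[1]+[\mu],
$$
a divisor on $\PP^1$. We take $d$ so large that $H^0(\PP^1,\cO_C(-D))=0$.

\subsection{The lattices at $0$ and $\infty$}

Consider the lattice
$$
R_0(\tx)=e_0^{-1}\Psi\,O^N=\exp\Bigl(\int^{\tx}\theta_0^{0,1}\Bigr)P_0(x)\,O^N.
$$
The exponential on the right is an automorphism of $\cM_0$. By (\ref{bound}), we can therefore identify $R_0(\tx)$ with a subspace, stable under $\lm$, of the finite dimensional space $V_0=\lm^{-d}\cM_0/\lm^d\cM_0$. Its dimension is determined by the order of $\det(e_0^{-1}\Psi)$ at $\lm=0$. This order is a winding number on a fixed small circle, so it does not depend on $\tx$. Let $Q_0$ be the projective algebraic set of $\lm$-stable subspaces of $V_0$ with this dimension.

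\begin{lemma}\label{lattice}
There are a connected commutative algebraic group $A_0$, a holomorphic 1-form $\vartheta_0$ on $\Sigma$ with values in $\mathrm{Lie}\,A_0$, a closed subvariety $Z_0\subset\Sigma\times A_0$ and a regular map $r_0\colon Z_0\to Q_0$ such that, for all $\tx\in\tS$,
$$
\Bigl(x,\exp\int^{\tx}\vartheta_0\Bigr)\in Z_0\qquad\text{and}\qquad R_0(\tx)=r_0\Bigl(x,\exp\int^{\tx}\vartheta_0\Bigr).
$$
\end{lemma}
\textbf{Proof.} The subspace $R_0(\tx)$ is the image of the linear map $O^N/\lm^{2d}O^N\to V_0$ induced by $e_0^{-1}\Psi$. This map is smooth in $\tx$ and has constant rank, so $R_0$ is smooth. Moreover
$$
\bar\partial(e_0^{-1}\Psi)=(e_0^{-1}\Psi)\,\beta^{0,1},
$$
and $\beta^{0,1}$ preserves $O^N$. Hence $R_0\colon\tS\to Q_0$ is holomorphic.

Let $L$ be the group of units of the finite dimensional algebra $\cO_{C,0}/\lm^{2d}\cO_{C,0}$. It is a connected commutative linear algebraic group acting on $V_0$ and on $Q_0$. By lemma~\ref{log},
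$$
R_0(\gamma\tx)=l_\gamma R_0(\tx),\qquad\text{where }l_\gamma=\exp\oint_\gamma\theta_0^{0,1}\in L.
$$
Write $\varphi=(\varphi_1,\dots,\varphi_g)$ and put
$$
A_0=(\C^g\times L)\Big/\Bigl\{\Bigl(\oint_\gamma\varphi,\ l_\gamma^{-1}\Bigr),\ \gamma\in H_1(\Sigma,\Z)\Bigr\}.
$$
This is an extension of the Jacobian of $\Sigma$ by $L$, and it is an algebraic group by fact (A) of the appendix. The map $\tx\mapsto[\int^{\tx}\varphi,1]$ is of the form $\exp\int^{\tx}\vartheta_0$, with $\vartheta_0=(\varphi,0)$.

Let $Z_0\subset\Sigma\times A_0$ be the pull-back of the principal $L$-bundle $A_0$ by the Abel--Jacobi map. As a complex manifold it is the quotient of $\tS\times L$ by the action $\gamma(\tx,l)=(\gamma\tx,l\,l_\gamma^{-1})$ of $\pi$. The formula $r_0[\tx,l]=lR_0(\tx)$ defines an $L$-equivariant holomorphic map on $Z_0$. Such a map is the same thing as a holomorphic section of the associated Grassmann bundle over the projective curve $\Sigma$. By fact (A) it is algebraic.\hfill$\blacksquare$

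\medskip
In the same way we obtain $V_\infty$, $Q_\infty$, a map $R_\infty\colon\tS\to Q_\infty$, a group $A_\infty$, an antiholomorphic form $\vartheta_\infty$, a closed subvariety $Z_\infty\subset\bS\times A_\infty$ and a regular map $r_\infty\colon Z_\infty\to Q_\infty$.

\subsection{The generalized Jacobian}

Let $A_C$ be the identity component of the group of line bundles on $C$ equipped with a trivialization over the inverse image of $D$. By fact (B) of the appendix and the choice of $d$, it is a connected commutative algebraic group, and there is a universal family of line bundles $\cL_a$, $a\in A_C$.

Write $\theta_0^{1,0}=\sum\zeta_k\varphi_k$ and $\theta_\infty^{0,1}=\sum\zeta_k'\bar\varphi_k$. For $(t,t')\in\C^g\times\C^g$, consider the holomorphic line bundle on $C$ which is generated by
$$
1\ \text{ over }\C^*,\qquad\exp\sum t_k\zeta_k\ \text{ near }0,\qquad\exp\sum t_k'\zeta_k'\ \text{ near }\infty.
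$$
These three generators trivialize it over $D$. We obtain a holomorphic homomorphism $\C^{2g}\to A_C$, which is necessarily the exponential of a linear map. Taking $t=\int^{\tx}\varphi$ and $t'=\int^{\tx}\bar\varphi$, we get a point
$$
a_C(\tx)=\exp\int^{\tx}\vartheta_C\in A_C,
$$
where $\vartheta_C$ is a harmonic form on $\Sigma$ with values in $\mathrm{Lie}\,A_C$. The corresponding line bundle is generated by $e_0(\tx)$ near $0$ and by $e_\infty(\tx)$ near $\infty$.

\medskip\noindent
\textbf{End of the proof of theorem~\ref{main}.} For $a\in A_C$, consider the vector bundle of rank $N$ on $\PP^1$
$$
\cV_a=(\cL_a\otimes_{\cO_C}\cV)\bigl(d[0]+d[\infty]\bigr).
$$
The trivialization of $\cL_a$ identifies its restrictions to $2d[0]$ and $2d[\infty]$ with $V_0$ and $V_\infty$, and its fibres at $1$ and $\mu$ with $\C^N$. For $(a,R,R')\in A_C\times Q_0\times Q_\infty$, put
$$
\cW(a,R,R')=\ker\bigl(\cV_a\longrightarrow V_0/R\oplus V_\infty/R'\bigr).
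$$
The source and the target of this surjection form flat algebraic families. So the $\cW(a,R,R')$ form an algebraic family of vector bundles on $\PP^1$, and the set $\Omega$ where this bundle is trivial is Zariski open. Over $\Omega$ the spaces $H^0(\PP^1,\cW)$ form an algebraic vector bundle of rank $N$, and the evaluation maps $\mathrm{ev}_1$ and $\mathrm{ev}_\mu$ are isomorphisms onto $\C^N$. This gives a regular map
$$
F=\mathrm{ev}_\mu\circ\mathrm{ev}_1^{-1}\colon\Omega\longrightarrow GL_N(\C).
$$

Now take $(a,R,R')=(a_C(\tx),R_0(\tx),R_\infty(\tx))$. Over $\C^*$, the sections of $\cW$ are the holomorphic maps $f$ into $\C^N$. Such a section extends over $0$ if and only if $e_0^{-1}f\in R_0(\tx)$, that is, if and only if $\Psi^{-1}f\in O^N$. The same holds at $\infty$. Thus \emph{the columns of $\Psi(\tx,\cdot)$ are a global holomorphic frame of $\cW$}. So our point lies in $\Omega$, and since $\Psi(\tx,1)=\Id$,
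\begin{equation}\label{formula}
\Psi(\tx,\mu)=F\bigl(a_C(\tx),R_0(\tx),R_\infty(\tx)\bigr).
\end{equation}

Put $A=A_C\times A_0\times A_\infty$ and $\vartheta=(\vartheta_C,\vartheta_0,\vartheta_\infty)$. The map
$$
\Phi(x,y,a,a_0,a_\infty)=F\bigl(a,r_0(x,a_0),r_\infty(y,a_\infty)\bigr)
$$
is regular on an open subset of the closed set $A_C\times Z_0\times Z_\infty\subset\Sigma\times\bS\times A$. By (\ref{formula}) and lemma~\ref{lattice}, it represents $\Psi(\cdot,\mu)$ as in definition~\ref{abelian}.\hfill$\blacksquare$

\begin{rmk}\emph{
In (\ref{formula}), the point $a_C$ is the linear flow of the theory of finite type, while $R_0$ and $R_\infty$ play the role of the holomorphic data in the theory of unitons. A general solution involves both. Non-reduced spectral curves do occur. For $\beta=(\lm^{-1}-1)\,n\,dz$ on a torus, with $n\neq0$ a nilpotent $2\times2$ matrix, we have $\Psi=\Id+(\lm^{-1}-1)zn$ and $\cA=\C(\lm)[n]$.
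}\end{rmk}

\section{Applications}\label{applications}

\subsection{Spheres}
If $g=0$ there are no non-zero harmonic forms, and the diagonal is Zariski dense in $\Sigma\times\bS$. So by theorem~\ref{main} and (\ref{cartan}), for every solution of every elliptic system on the sphere, $\iota\circ J$ is a rational function of $z$ and $\bar z$. For harmonic maps into $U(n)$ this goes back to \cite{Uh}.

\subsection{Tori and the second elliptic system}

\begin{cory}
Let $G$ be a linear Lie group with an automorphism $\tau$ of order four, and $G/G_0$ a corresponding 4-symmetric bundle over a Riemannian symmetric space $M$. Let $J\colon\C/\Gamma\to G/G_0$ be a vertically harmonic admissible twistor lift of an immersion $X\colon\C/\Gamma\to M$. Then the images of $J$ and of $X$ under the Cartan maps are rational functions of a linear flow on a commutative algebraic group, as in corollary~\ref{tori}.
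\end{cory}
\textbf{Proof.} By \cite[Theorem 4]{Kh2}, $J$ solves the second elliptic system. The Cartan map of $M$ is defined by $\tau^2$. We apply corollary~\ref{tori} and (\ref{cartan}) with $l=1$ and $l=2$.\hfill$\blacksquare$

\medskip
This includes the Hamiltonian stationary Lagrangian tori of the complex hyperbolic plane \cite{HR2}. If $M=\R^{2n}$, then $\tau^2(U)U^{-1}$ is the translation by $-2X$, so the statement applies to the coordinates of $X$. In particular every $\rho$-harmonic torus of $\h$ or of $\oct$ is given by abelian functions, whatever its harmonic map into $S^2$ or $S^6$ may be.

\subsection{Higher genus}

\begin{cory}
Let $G$ be compact and let $J\colon\Sigma\to G/G_0$ be a solution of the $m$-th elliptic system. Then exactly one of the following statements holds:
\begin{description}
\item[$\bullet$] on some finite unramified cover of $\Sigma$, the map $\Psi(\cdot,\mu)$ is of abelian type for every $\mu\in\C^*$;
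\item[$\bullet$] for all but countably many $\lm\in S^1$, the holonomy group at $\lm$ contains a free group of rank two.
\end{description}
\end{cory}
\textbf{Proof.} By theorem~\ref{main}, the first statement means that the holonomy is commutative on a subgroup of finite index of $\pi$. This excludes the second one.

Suppose that the second statement fails. For $\lm\in S^1$ the form $\beta(\lm)$ takes values in $\g$, so the holonomy group lies in $G$. A finitely generated linear group without a free subgroup of rank two has a solvable subgroup of finite index \cite{Ti}. The identity component of its closure in $G$ is then compact and solvable, hence a torus. So for uncountably many $\lm$ the holonomy is commutative on a subgroup of finite index of $\pi$. There are countably many such subgroups. One of them therefore works for uncountably many $\lm$, and then for all $\lm$ by analytic continuation.\hfill$\blacksquare$

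\medskip
Both cases occur in genus $g\ge2$. The first one contains the branched covers of tori and the solutions with trivial holonomy. The second one contains the compact immersed minimal surfaces of $S^3$ of genus at least two, because their generic holonomy, and that of their finite covers, is not commutative \cite{He}.

\section{Appendix}

The following lemma is a form of the standard theory of holomorphic Fredholm families (compare \cite{BPP}), adapted to an overdetermined operator.

\begin{lemma}\label{kernel}
Let $b(\lm)$ be a family of 1-forms on $\Sigma$ with values in $M_r(\C)$, meromorphic at $0$, whose $(0,1)$-part is holomorphic at $0$. Consider the equation
\begin{equation}\label{par}
ds+b(\lm)s=0,\qquad s\colon\Sigma\to\C^r.
\end{equation}
\begin{description}
\item[(a)] After shrinking $\Delta$, there are smooth maps $s_1,\dots,s_l\colon\Sigma\times\Delta\to\C^r$, holomorphic in $\lm$, which form a basis of the solutions of (\ref{par}) for each $\lm\in\Delta^*$.
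\item[(b)] If $s(\cdot,\lm)$ solves (\ref{par}) for each $\lm\in\Delta^*$ and $s(p,\lm)$ is meromorphic at $0$, then $s$ is meromorphic at $0$.
\end{description}
\end{lemma}
\textbf{Proof.} (a) Choose $n$ such that $\lm^nb^{1,0}$ is holomorphic, and put
$$
\mathcal D(\lm)s=\bigl(\bar\partial s+b^{0,1}s,\ \lm^n(\partial s+b^{1,0}s)\bigr).
$$
This is a holomorphic family of bounded operators from the Sobolev space $W^{1,2}$ to $L^2$. For $\lm\neq0$ its kernel is the space of solutions of (\ref{par}). The first component of $\mathcal D(0)$ is elliptic, so $\mathcal D(0)$ has closed range and a finite dimensional kernel $\mathcal K$.

Let $\Pi$ be the orthogonal projection onto this range. For small $\lm$, the restriction $\mathcal D'(\lm)$ of $\Pi\mathcal D(\lm)$ to $\mathcal K^\perp$ is an isomorphism onto the range. For $\kappa\in\mathcal K$ put
$$
\mathcal E(\lm)\kappa=\kappa-\mathcal D'(\lm)^{-1}\Pi\mathcal D(\lm)\kappa,\qquad\mathcal S(\lm)=\mathcal D(\lm)\mathcal E(\lm).
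$$
Then $\mathcal E(\lm)$ is an isomorphism from $\ker\mathcal S(\lm)$ onto $\ker\mathcal D(\lm)$.

Let $q$ be the maximal rank of $\mathcal S(\lm)\colon\mathcal K\to L^2$ on $\Delta$. Choose a continuous linear map $\ell\colon L^2\to\C^q$ such that $\ell\mathcal S(\lm)$ has rank $q$ at some point. Some minor of order $q$ of this holomorphic matrix does not vanish on a smaller punctured disc, and there $\ker\ell\mathcal S=\ker\mathcal S$. Cramer's rule gives a basis of this kernel which extends holomorphically to $0$. We let $s_1,\dots,s_l$ be its image under $\mathcal E(\lm)$.

The $s_j$ are holomorphic with values in $W^{1,2}$, and $\bar\partial s_j+b^{0,1}s_j=0$ for all $\lm\in\Delta$. By the elliptic estimates they are locally bounded, hence holomorphic, in every Sobolev space. So they are smooth on $\Sigma\times\Delta$.

(b) A solution of (\ref{par}) is determined by its value at $p$. Hence the vectors $s_j(p,\lm)$ are independent for $\lm\in\Delta^*$. Write $s=\sum f_j(\lm)s_j$ and evaluate at $p$. Cramer's rule shows that the $f_j$ are meromorphic at $0$.\hfill$\blacksquare$

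\medskip
In Section~\ref{linear} we used the following known facts.

\medskip\noindent
\textbf{(A)} \cite{Se} Let $L$ be a connected commutative linear algebraic group, that is, a product of copies of $\C^*$ and $\C$. Over a projective variety, holomorphic principal $L$-bundles and their isomorphisms are algebraic, and so are the holomorphic subbundles of algebraic vector bundles. Consequently a commutative complex Lie group which is an extension of an abelian variety $T$ by $L$ is an algebraic group, since its multiplication is given by an isomorphism of principal bundles over $T\times T$.

\medskip\noindent
\textbf{(B)} \cite[\S2]{Ra}, \cite[Chapter 8]{BLR} Let $C$ be a complex projective scheme of dimension one, and $Y\subset C$ a finite subscheme such that $H^0(C,\cO_C)\to H^0(Y,\cO_Y)$ is injective. The line bundles on $C$ with a trivialization on $Y$ are represented by a commutative group scheme, locally of finite type, which carries a universal family. Its identity component is an algebraic group. By GAGA, holomorphic families of such bundles are classified by holomorphic maps into this group scheme.

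\end{document}
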